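\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Nstat}{N^{(\mathrm{stat})}}
\newcommand{\NPalm}{N^{(\mathrm{Palm})}}

\title{Loglinear Hawkes processes: a pathwise proof of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Bielecki, Jakubowski, Kirchner and Niew\k{e}g\l{}owski for Hawkes processes whose rate function is exponential and whose memory function has bounded support and is sufficiently negative near zero. A counting argument bounds the number of recent events, path by path, by a shot noise of the driving Poisson measure. When the shot noise is small, every solution started long enough ago has an empty memory, and all such solutions merge. This yields the stationary version, convergence in total variation and an integrable regeneration time. The proof needs less inhibition than the original one and no moment condition for convergence. It also gives an exponential rate and exponential moments of every order for the stationary version.
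\end{abstract}

\noindent\emph{MSC:} Primary 60G55, 60G10; secondary 92C20.\\
\emph{Keywords:} loglinear Hawkes process, stability, inhibition, coupling from the past.

\section{Introduction}\label{sec:introduction}

Hawkes processes describe sequences of events in which each event changes the rate of the later ones. The linear model goes back to \cite{hawkes71}, and nonlinear rate functions were introduced in \cite{bremaud96}. This note concerns the exponential rate function.

We regard a point process $N$ as a random simple counting measure on $\R$. Its internal history $\{\mathcal F^N_t\}$ is generated by the restrictions of $N$ to $(-\infty,t]$, and $N(\cdot+t)$ is the measure $A\mapsto N(A+t)$. A nonnegative predictable process $\lambda$ is an \emph{intensity} of $N$ if $\E\int H\,\d N=\E\int H(t)\lambda(t)\,\d t$ for all nonnegative predictable $H$. Given $\nu\in\R$ and a measurable \emph{memory function} $h:(0,\infty)\to\R$, put
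\begin{equation}\label{eq:dynamics}
\lambda_N(t):=\exp\biggl\{\nu+\int_{(-\infty,t)}h(t-r)\,N(\d r)\biggr\}.
\end{equation}
The question is whether a process with intensity \eqref{eq:dynamics} converges to a stationary one.

The stability results of \cite{bremaud96} cover Lipschitz rate functions, as well as bounded intensities with bounded memory. Regeneration at windows without events is studied in \cite{costa20} for the truncated linear model, and renewal times for longer memories are constructed in \cite{raad19}. In \cite{robert24}, stationary versions are obtained for continuous rate functions of at most linear growth. These results do not apply to \eqref{eq:dynamics} once $h$ takes positive values.

Bielecki, Jakubowski, Kirchner and Niew\k{e}g\l{}owski \cite[Theorems 7--10]{bjkn} proved stability for memory functions of bounded support in which an initial inhibition outweighs the later excitation. Theirs is the only earlier proof we know. It dominates the bin counts by a multidimensional Markov chain, using a monotone coupling and a random time change. A multistep drift criterion then gives an integrable regeneration time. Finally, they assemble a stationary process from cycles, identify its intensity, show that the cycle length is spread out, and apply a coupling theorem for renewal processes.

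We replace these steps by one deterministic inequality (Theorem~\ref{thm:domination}) and one estimate for independent Poisson variables (Lemma~\ref{lem:quiet}). No result of \cite{bjkn} is used, but the inequality starts from an idea found there. In the proof of \cite[Theorem 5]{bjkn}, an expected count is split at the rank where inhibition overtakes excitation. We make this split on each path, with a sliding window in place of bins. The other ideas are classical. Starting ever further in the past is the scheme of \cite{loynes62}, and controlling this limit by a dominating process is dominated coupling from the past \cite{kendall00}. Our quiet times play the role of Borovkov's renovating events \cite{borovkov92}, and of the gaps in the dominating Poisson process when the intensity is bounded \cite{bremaud96}. They are found by comparing independent variables with growing thresholds, as in \cite{comets02}.

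Section~\ref{sec:motivation} describes the mechanism, and Section~\ref{sec:representation} sets up the model. Section~\ref{sec:domination} states the two estimates, Section~\ref{sec:stability} the stability theorem, and Section~\ref{sec:moments} the resulting moment bounds. The proofs are in Section~\ref{sec:proofs}.

\section{Motivation}\label{sec:motivation}

In spike response models of a neuron, the exponent in \eqref{eq:dynamics} represents the membrane potential \cite[Chapter 9]{gerstner14}. The function $h$ is negative during the refractory period after a spike and may be positive later. Fitted models can show runaway activity \cite{gerhard17}, so stability criteria are of practical interest.

The exponential grows too fast for a comparison with a linear Hawkes process. However, the statement that the intensity exceeds a fixed level is a \emph{linear} inequality between event counts: the recent inhibiting events must be outweighed by older exciting ones. Under the assumption below, a burst produced above that level is therefore smaller, by a fixed factor, than some earlier burst. All other events belong to a homogeneous Poisson process. So the activity decays geometrically, apart from a Poisson input.

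\section{Definition and representation}\label{sec:representation}

The following assumption is in force throughout.

\begin{assumption}[Memory envelope]\label{ass:h}
There are constants $a>0$, $b\geq0$ and $0<\delta\leq s$ such that
\[
h\leq-a\ \text{ on }(0,\delta],\qquad h\leq b\ \text{ on }(\delta,s],\qquad h=0\ \text{ on }(s,\infty),
\]
and $qb<a$, where $q:=\lceil s/\delta\rceil-1$. We fix $\rho\in(0,1)$ with $qb\leq\rho a$.
\end{assumption}

\begin{remark}\label{rem:comparison}
The hypothesis in \cite{bjkn} is this envelope with $\delta=p^{(-)}\Delta$ and $s=(p^{(-)}+p^{(+)})\Delta$, for integers $p^{(-)}\geq1$ and $p^{(+)}\geq0$, together with $(p^{(+)}+1)b<a$. It implies Assumption~\ref{ass:h}, because $q=\lceil p^{(+)}/p^{(-)}\rceil\leq p^{(+)}$. For $h=-a1_{(0,\delta]}+b1_{(\delta,2\delta]}$, it requires $b<a/2$, whereas we require $b<a$.
\end{remark}

\begin{definition}[Loglinear Hawkes process]
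Let $N^-$ be a locally finite point process on $(-\infty,0]$. A \emph{loglinear Hawkes process with initial condition $N^-$} is a point process $N$ that agrees with $N^-$ on $(-\infty,0]$ and has $\{\mathcal F_t^N\}$-intensity $\lambda_N$ from time $0$ up to a possible explosion.
\end{definition}

Let $\cN$ be a Poisson random measure of unit intensity on $\R\times[0,\infty)$, independent of $N^-$. We discard the null event on which it is not locally finite or two of its atoms have the same time coordinate. A locally finite $N$ is a \emph{solution on $(u,\infty)$} if its points in $(u,\infty)$ are exactly the times $x>u$ at which $\cN$ has an atom $(x,z)$ with $z\leq\lambda_N(x)$.

\begin{lemma}[Thinning]\label{lem:thinning}
Every locally finite configuration on $(-\infty,u]$ extends to exactly one solution on $(u,\infty)$. The extension is a measurable, nonanticipating function of $\cN$ and of the points in $(u-s,u]$. The construction commutes with time shifts.
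\end{lemma}

Let $N^u$ denote the solution on $(u,\infty)$ with no points in $(-\infty,u]$. Lemma~\ref{lem:thinning} gives the \emph{restart property}: for any solution $N$ on $(u,\infty)$,
\begin{equation}\label{eq:restart}
N((u-s,u])=0\quad\Longrightarrow\quad N=N^u\ \text{ on }(u,\infty).
\end{equation}
This holds path by path, so $u$ may be any random time.

Two standard facts connect solutions with intensities.
\begin{enumerate}[label=(\Alph*)]
\item\label{fact:embedding} \emph{Poisson embedding} \cite[Lemma 3]{bremaud96}. Let $\cN$ be adapted to a filtration $\{\mathcal G_t\}$, with its atoms after time $t$ independent of $\mathcal G_t$. If $\lambda\geq0$ is $\{\mathcal G_t\}$-predictable, then the times of the atoms below the graph of $\lambda$ form a point process with $\{\mathcal G_t\}$-intensity $\lambda$.
\item\label{fact:law} \emph{Uniqueness in law} \cite{jacod75}. The law of the initial condition and the intensity in the internal history, given as a functional of the past, determine the law of a point process up to explosion.
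\end{enumerate}
The process $\lambda_N$ is $\{\mathcal F^N_t\}$-predictable: it is adapted and left-continuous when $h$ is the indicator of an interval $(\alpha,\beta]$, and a monotone class argument gives the general case. By \ref{fact:embedding}, a $\{\mathcal G_t\}$-adapted solution therefore has $\{\mathcal F_t^N\}$-intensity $\lambda_N$. By \ref{fact:law}, every loglinear Hawkes process with initial condition $N^-$ has the law of the solution on $(0,\infty)$ that extends $N^-$. In particular it does not explode. We always work with this solution.

\section{Window count domination}\label{sec:domination}

The atoms of $\cN$ below the level $e^{\nu+a}$ define a homogeneous Poisson process $\Pi$ and a stationary shot noise $Y$:
\[
\Pi(A):=\cN(A\times[0,e^{\nu+a}]),\qquad Y(t):=\sum_{j\geq1}\rho^{j-1}\,\Pi((t-js,t]).
\]
Let $K_N(t)$ be the largest number of points of $N$ in a subinterval of $(t-s,t]$ of length at most $\delta$.

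\begin{theorem}[Window count domination]\label{thm:domination}
Let $N$ be a solution on $(u,\infty)$ and let $Z:=N((u-s,u])$. Then
\begin{equation}\label{eq:domination}
K_N(t)\leq Y(t)+\frac{Z}{1-\rho}\,\rho^{\lfloor(t-u)/s\rfloor},\qquad t\geq u.
\end{equation}
In particular, $N((t-s,t])=0$ whenever the right-hand side is less than $1$.
\end{theorem}

Call an integer $m$ \emph{quiet} if $Y(ms)<1/2$. This property depends only on $\cN$, and not on the solution.

\begin{lemma}[Quiet times]\label{lem:quiet}
There is $\gamma\in(\rho,1)$ such that any $n$ given consecutive integers contain no quiet one with probability at most $\gamma^n$. In particular, the set of quiet integers is almost surely unbounded in both directions.
\end{lemma}

\section{Stability}\label{sec:stability}

We write $\cL$ for the law and $\|\mu\|_{\mathrm{TV}}:=\sup_A|\mu(A)|$. Set $C:=2/(\rho(1-\rho))$ and $c:=s^{-1}\log(1/\gamma)>0$.

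\begin{theorem}[Stability]\label{thm:stability}
Let $N$ be a loglinear Hawkes process with an arbitrary initial condition $N^-$. Put $Z:=N^-((-s,0])$ and
\[
\eta(t):=\E\bigl[\min\{1,\,C(1+Z)e^{-ct}\}\bigr],\qquad t\geq0.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:stat} There is a stationary, locally finite point process $\Nstat$ that has intensity $\lambda_{\Nstat}$ on all of $\R$ in its internal history. Its law is unique.
\item\label{it:tv} We have
\[
\bigl\|\cL\bigl(N(\cdot+t)|_{(0,\infty)}\bigr)-\cL\bigl(\Nstat|_{(0,\infty)}\bigr)\bigr\|_{\mathrm{TV}}\leq\eta(t)\longrightarrow0,\qquad t\to\infty.
\]
The convergence is exponentially fast if $\E[Z]<\infty$.
\item\label{it:regen} The regeneration time $\tau:=\inf\{t\geq s:N((t-s,t])=0\}$ satisfies $\P(\tau>t)\leq\eta(t)$. In particular, $\E[\tau]<\infty$ if $\E[\log(1+Z)]<\infty$.
\end{enumerate}
\end{theorem}

Since $\Nstat$ is stationary, the convergence in \ref{it:tv} also holds on every half-line $(-v,\infty)$. Hence $N(\cdot+t)$ converges weakly to $\Nstat$. In \cite{bjkn}, the convergence and the finiteness of $\E[\tau]$ are proved under $\E[Z]<\infty$ and the stronger hypothesis of Remark~\ref{rem:comparison}.

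The limit in \cite{bjkn} is defined through cycles. Our proof does not need this description, but we recover it. Let $L$ be the regeneration time of $N^0$, and call $N^0|_{(0,L]}$ a \emph{cycle} of length $L$. Let $\NPalm$ be the concatenation of a two-sided sequence of independent cycles with lengths $L_k$, where the cycle of length $L_1$ starts at time $0$.

\begin{proposition}[Cycle representation]\label{prop:cycles}
For every nonnegative measurable functional $f$,
\begin{equation}\label{eq:cycles}
\E[f(\Nstat)]=\frac1{\E[L]}\,\E\biggl[\int_0^{L_1}f(\NPalm(\cdot+r))\,\d r\biggr].
\end{equation}
\end{proposition}

The right-hand side is the law obtained by biasing one cycle by its length and placing the origin uniformly in it. Thus $\Nstat$ has the law of the stationary cycle glue of \cite{bjkn}. Theorem~\ref{thm:stability} and Proposition~\ref{prop:cycles} together contain \cite[Theorems 7--10]{bjkn}.

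\section{Exponential moments}\label{sec:moments}

\begin{proposition}[Exponential moments]\label{prop:moments}
For every bounded Borel set $B$ and every $\theta>0$, we have $\E[e^{\theta\Nstat(B)}]<\infty$.
\end{proposition}

This strengthens \cite[Theorem 12]{bjkn}, where $\theta$ has to be small. The other results of that paper, on explosion, on nonpositive memory functions of unbounded support, on a necessary condition for stability, and on explicit moment bounds for nonstationary starts, are not treated here.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:thinning}]
Let $t\in(u,u+\delta]$. In the integral in \eqref{eq:dynamics}, points in $(u,t)$ contribute negatively, points in $(u-s,u]$ contribute at most $b$ each, and older points contribute nothing. So every extension satisfies $\lambda_N\leq\exp\{\nu+bN((u-s,u])\}$ on $(u,u+\delta]$. Only finitely many atoms of $\cN$ in this time interval lie below that level. Visit them in time order: whether an atom is accepted is determined by the earlier decisions. Repeat on $(u+\delta,u+2\delta]$, and so on. The stated properties are evident from this procedure.
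\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
Points in $(-\infty,u-s]$ affect neither $K_N(t)$ nor the intensity after time $u$, so we delete them. Call a point of $N$ \emph{free} if it lies in $(u-s,u]$ or is a point of $\Pi$, and let $Q$ count the free points. A point $x$ that is not free comes from an accepted atom above the level $e^{\nu+a}$, so $\lambda_N(x)>e^{\nu+a}$.

Fix $t\geq u$. For $j\geq1$, let $M_j$ be the maximum of $N(I)$ over the intervals $I\subset(t-js,t]$ of length at most $\delta$. We claim that
\begin{equation}\label{eq:recursion}
M_j\leq\rho M_{j+1}+Q((t-js,t]).
\end{equation}
Let $I$ be such an interval. If all its points are free, then $N(I)=Q(I)$. Otherwise, let $x$ be its last point that is not free, and suppose that $x$ is the $k$-th point of $N$ in $I$. The $k-1$ earlier points lie in $[x-\delta,x)$. The interval $[x-s,x-\delta)$ is contained in $(t-(j+1)s,t]$ and splits into $q$ intervals of length at most $\delta$, so it contains at most $qM_{j+1}$ points. Assumption~\ref{ass:h} now gives
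\[
a<\log\lambda_N(x)-\nu\leq-a(k-1)+bqM_{j+1},
\]
and hence $k<\rho M_{j+1}$. The points of $I$ after $x$ are free, so $N(I)\leq k+Q(I)$. This proves \eqref{eq:recursion}.

All $M_j$ are bounded by $N((u-s,t])<\infty$. Iterating \eqref{eq:recursion} therefore yields
\[
K_N(t)=M_1\leq\sum_{j\geq1}\rho^{j-1}Q((t-js,t]).
\]
Since $Q((t-js,t])\leq\Pi((t-js,t])+Z\,1\{j>(t-u)/s\}$, we obtain \eqref{eq:domination}. The last assertion holds because $K_N(t)$ is an integer.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quiet}]
The variables $\xi_k:=\Pi(((k-1)s,ks])$ are independent and Poisson with mean $se^{\nu+a}$, and
\begin{equation}\label{eq:Y}
Y(ms)=\frac1{1-\rho}\sum_{i\geq0}\rho^i\xi_{m-i}.
\end{equation}
Put $\varepsilon:=(1-\rho)^3/2$, and call $m$ \emph{good} if $\xi_{m-i}\leq\varepsilon i$ for all $i\geq0$. A good integer is quiet, since then $Y(ms)\leq\varepsilon\rho/(1-\rho)^3<1/2$.

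Let $J:=\inf\{i\geq0:\xi_{-i}>\varepsilon i\}$, so that $0$ is good exactly when $J=\infty$. The probabilities $\P(\xi_0>\varepsilon i)$ are less than $1$ and decay faster than any exponential in $i$. Hence $\P(J=\infty)=\prod_{i\geq0}\P(\xi_0\leq\varepsilon i)>0$. As $\P(J=i)\leq\P(\xi_0>\varepsilon i)$, dominated convergence gives $\gamma\in(\rho,1)$, close to $1$, with
\begin{equation}\label{eq:gamma}
\sum_{i\geq0}\P(J=i)\,\gamma^{-(i+1)}\leq1.
\end{equation}

For $n\geq1$, let $w_n$ be the probability that none of $0,-1,\dots,-(n-1)$ is good, and put $w_n:=1$ for $n\leq0$. The event $\{J=i\}$ depends only on $\xi_0,\dots,\xi_{-i}$, whereas the goodness of the integers below $-i$ depends only on earlier variables. By independence and stationarity,
\[
w_n\leq\sum_{i\geq0}\P(J=i)\,w_{n-i-1},\qquad n\geq1.
\]
The bound $w_n\leq\gamma^n$ is trivial for $n\leq0$, and follows for $n\geq1$ by induction from \eqref{eq:gamma}. By stationarity, it applies to any $n$ consecutive integers.
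\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
\emph{Step 1 (the stationary version).}
Let $m$ be quiet and $u\leq ms$. Theorem~\ref{thm:domination} with $Z=0$ gives $N^u((ms-s,ms])=0$. By \eqref{eq:restart}, $N^u=N^{ms}$ on $(ms,\infty)$. The quiet integers are unbounded below, so on each half-line $(t,\infty)$ the process $N^u$ is the same for all sufficiently negative $u$. Let $\Nstat$ be this limit. Then
\begin{equation}\label{eq:merge}
\Nstat=N^{ms}\ \text{ on }(ms,\infty)\qquad\text{for every quiet }m.
\end{equation}
Since the memory is bounded, $\Nstat$ is a solution on all of $\R$. As a limit of adapted processes, it is adapted to the completed filtration of $\cN$. By \ref{fact:embedding}, it has the required intensity. Finally, $N^u(\cdot+t)$ has the law of $N^{u-t}$, and letting $u\to-\infty$ shows that $\Nstat$ is stationary.

\emph{Step 2 (coupling).}
Let $n_0$ be the least integer $n\geq1$ with $\rho^nZ\leq(1-\rho)/2$. Let $m$ be the first quiet integer with $m\geq n_0$, and put $T:=ms$. Theorem~\ref{thm:domination} with $u=0$ gives $K_N(T)<1$, so $N((T-s,T])=0$. With \eqref{eq:restart} and \eqref{eq:merge}, we obtain
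\[
\tau\leq T\qquad\text{and}\qquad N=\Nstat\ \text{ on }(T,\infty).
\]
If $T>t$, then no integer in $[n_0,t/s]$ is quiet. Moreover, $n_0$ is a function of $N^-$, which is independent of $\cN$, and its minimality gives $\rho^{-n_0}\leq C(1+Z)$. By Lemma~\ref{lem:quiet} and $\gamma>\rho$,
\[
\P(T>t\mid N^-)\leq\gamma^{t/s-n_0}\leq C(1+Z)e^{-ct}.
\]
Thus $\P(T>t)\leq\eta(t)$. On $\{T\leq t\}$, the processes $N(\cdot+t)$ and $\Nstat(\cdot+t)$ agree on $(0,\infty)$, and the latter has the law of $\Nstat$. This proves the bound in \ref{it:tv}, and $\eta(t)\to0$ by bounded convergence. Part \ref{it:regen} follows from $\tau\leq T$ and
\[
\int_0^\infty\eta(t)\,\d t=c^{-1}\bigl(1+\log C+\E[\log(1+Z)]\bigr).
\]

\emph{Step 3 (uniqueness).}
Any process as in \ref{it:stat} is a loglinear Hawkes process with its own past as initial condition. By \ref{it:tv} and stationarity, it has the law of $\Nstat$ on every half-line $(t,\infty)$, and hence on $\R$.
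\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
Theorem~\ref{thm:stability}\ref{it:regen} gives $\ell:=\E[L]<\infty$. The map $t\mapsto N^0((t-s,t])$ is integer-valued and right-continuous, so $L$ is a stopping time and $N^0((L-s,L])=0$. By \eqref{eq:restart} and the strong Markov property of $\cN$, the part of $N^0$ after $L$ is a shifted copy of $N^0$, independent of the first cycle. Iterating, we see that $N^0$ has the law of $\NPalm|_{(0,\infty)}$.

Suppose first that $0\leq f\leq1$ and that $f$ depends only on the points in some half-line $(-v,\infty)$. Put $F(r):=f(\NPalm(\cdot+r))$ and $S_n:=L_1+\dots+L_n$. By Theorem~\ref{thm:stability}\ref{it:tv}, $\E[F(r)]\to\E[f(\Nstat)]$ as $r\to\infty$. The cycles are independent and identically distributed, so the integrals of $F$ over the successive cycles have equal means. Consequently,
\[
\biggl|\frac1\ell\,\E\int_0^{L_1}F(r)\,\d r-\frac1{n\ell}\int_0^{n\ell}\E[F(r)]\,\d r\biggr|
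=\frac1{n\ell}\biggl|\E\int_{n\ell}^{S_n}F(r)\,\d r\biggr|
\leq\frac{\E|S_n-n\ell|}{n\ell}.
\]
The right-hand side tends to $0$ by the law of large numbers in $L^1$, which proves \eqref{eq:cycles} for such $f$. The two sides of \eqref{eq:cycles} thus define probability measures that agree on a generating algebra, and the general case follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Apply \eqref{eq:domination} to $N^u$ and let $u\to-\infty$. Since $(-s,0]$ splits into $q+1$ intervals of length at most $\delta$, we get $\Nstat((-s,0])\leq(q+1)Y(0)$. By \eqref{eq:Y},
\[
\log\E[e^{\theta Y(0)}]=se^{\nu+a}\sum_{i\geq0}\bigl(e^{\theta\rho^i/(1-\rho)}-1\bigr)<\infty\qquad\text{for all }\theta>0.
\]
Cover $B$ by finitely many translates of $(-s,0]$, and use stationarity and H\"older's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bjkn}
T.~R. Bielecki, J.~Jakubowski, M.~Kirchner and M.~Niew\k{e}g\l{}owski.
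Loglinear Hawkes processes: existence, nonexplosion, stability and moment bounds.
arXiv:2507.11265. Theorem numbers refer to the version with this title.

\bibitem{borovkov92}
A.~A. Borovkov and S.~G. Foss.
Stochastically recursive sequences and their generalizations.
\emph{Siberian Adv. Math.} \textbf{2} (1992), no.~1, 16--81.

\bibitem{bremaud96}
P.~Br\'emaud and L.~Massouli\'e.
Stability of nonlinear Hawkes processes.
\emph{Ann. Probab.} \textbf{24} (1996), 1563--1588.

\bibitem{comets02}
F.~Comets, R.~Fern\'andez and P.~A. Ferrari.
Processes with long memory: regenerative construction and perfect simulation.
\emph{Ann. Appl. Probab.} \textbf{12} (2002), 921--943.

\bibitem{costa20}
M.~Costa, C.~Graham, L.~Marsalle and V.~C. Tran.
Renewal in Hawkes processes with self-excitation and inhibition.
\emph{Adv. in Appl. Probab.} \textbf{52} (2020), 879--915.

\bibitem{gerhard17}
F.~Gerhard, M.~Deger and W.~Truccolo.
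On the stability and dynamics of stochastic spiking neuron models: nonlinear Hawkes process and point process GLMs.
\emph{PLoS Comput. Biol.} \textbf{13} (2017), e1005390.

\bibitem{gerstner14}
W.~Gerstner, W.~M. Kistler, R.~Naud and L.~Paninski.
\emph{Neuronal Dynamics}. Cambridge University Press, 2014.

\bibitem{hawkes71}
A.~G. Hawkes.
Spectra of some self-exciting and mutually exciting point processes.
\emph{Biometrika} \textbf{58} (1971), 83--90.

\bibitem{jacod75}
J.~Jacod.
Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{31} (1975), 235--253.

\bibitem{kendall00}
W.~S. Kendall and J.~M\o ller.
Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes.
\emph{Adv. in Appl. Probab.} \textbf{32} (2000), 844--865.

\bibitem{loynes62}
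R.~M. Loynes.
The stability of a queue with non-independent inter-arrival and service times.
\emph{Proc. Cambridge Philos. Soc.} \textbf{58} (1962), 497--520.

\bibitem{raad19}
M.~B. Raad.
Renewal time points for Hawkes processes.
arXiv:1906.02036.

\bibitem{robert24}
P.~Robert and G.~Vignoud.
A Palm space approach to non-linear Hawkes processes.
\emph{Electron. J. Probab.} \textbf{29} (2024), no.~2, 1--37.

\end{thebibliography}

\end{document}
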